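\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\Eq{\mathsf{Eq}}
\def\Bal{\mathsf{Bal}}
\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\Ps{\mathrm{Ps}}
\def\bA{\mathbf{A}}
\def\bk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Galois theory and the homotopy multiple groupoid\\ of a cube of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Janelidze stated that certain homotopy classes of squares
attached to a map $q:M\to B$ always form a double groupoid. We show
that this holds exactly when $q_*\pi_2(M,x)$ depends only on $q(x)$,
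a condition which can fail for a smooth bundle of closed connected
manifolds. We prove the sharp form of their theorem in all
dimensions: every $n$-cube of spaces has a largest strict homotopy
$(n+1)$-fold groupoid, which we identify. For every map we also
construct a universal double groupoid with the edge groupoids they
intended, and prove a van Kampen theorem for it. This last
construction is a quotient, and we show that no such quotient need
exist when $n\geq2$.\footnote{2020 Mathematics Subject
Classification: 18N10, 18E50, 20L05, 55Q05.}
\end{abstract}

\section*{Introduction}

This paper determines when the homotopy classes of cubes attached to
an $n$-cube of spaces form a strict $(n+1)$-fold groupoid. The case
$n=1$ is the construction of Brown and Janelidze \cite{BJ}, which
assigns to a map $q:M\to B$ the diagram
\begin{equation}\label{rho}
\vcenter{\xymatrix@=2.5pc{
\rho_2(q)\ar@<1ex>[r]\ar@<-1ex>[r]\ar@<1ex>[d]\ar@<-1ex>[d]
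 &\pi_1(M)\ar[l]\ar@<1ex>[d]\ar@<-1ex>[d]\\
\Eq(q)\ar[u]\ar@<1ex>[r]\ar@<-1ex>[r]&M\ar[l]\ar[u]}}
\end{equation}
Here $\Eq(q)=M\times_BM$, and $\rho_2(q)$ is the set of homotopy
classes rel vertices of triples $(f,\alpha,g)$, where $f,g$ are paths
in $M$ and $\alpha:I^2\to B$ is a homotopy rel end points from $qf$
to $qg$. Triples are composed horizontally by concatenation, and
vertically by
\[(f,\alpha,g)\circ_1(g,\beta,h)=(f,\alpha\circ_1\beta,h).\]
Theorem 5.1 of \cite{BJ} states that the map $\Xi$, from classes of
vertically composable pairs to composable pairs of classes, is always
a bijection. Corollary 5.2 there deduces that \eqref{rho} is a double
groupoid. (We use the numbering of the arXiv version.)

Both statements need a hypothesis. Let $B=S^2$ with base point $b$,
let $M=\{x\}\sqcup S^2$, and let $q$ send $x$ to $b$ and be the
identity on the sphere. Choose
$\omega:(I^2,\partial I^2)\to(S^2,b)$ of degree one, and write $\eps$
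for constant maps. The triples
\[u_r=\bigl(\eps x,\ (s,t)\mapsto\omega(rs,t),\ t\mapsto\omega(r,t)\bigr),
\qquad 0\leq r\leq1,\]
form a homotopy rel vertices from $u_0$ to $u_1$, and both ends can be
composed with $v=(\eps b,\eps b,\eps x)$. The squares in
$u_0\circ_1v$ and $u_1\circ_1v$ have degrees $0$ and $1$. Homotopies
preserve these degrees, because the outer paths cannot leave the
isolated point $x$. So $\circ_1$ does not pass to homotopy classes.

Our results are the following.
\begin{enumerate}[(i)]
\item An $n$-cube of spaces $X$ has an $n$-fold equivalence relation
$\Eq(X)$. We define an $n$-fold subgroupoid $\Bal(X)$ of
\emph{balanced} cells by finitely many conditions on second homotopy
groups. The homotopy classes of cubes with ends in a subgroupoid $V$
form a strict $(n+1)$-fold groupoid if and only if
$V\subseteq\Bal(X)$, and then all the analogues of $\Xi$ are
bijections (Theorem \ref{main}). Nothing is assumed about $X$. In
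particular, \eqref{rho} is a double groupoid if and only if
\begin{equation}\label{cond}
q_*\pi_2(M,x)=q_*\pi_2(M,y)\quad\text{whenever }q(x)=q(y).
\end{equation}
\item For every map $q$, an explicit quotient $\hat\rho(q)$ of
\eqref{rho} is a double groupoid with edge groupoids $\pi_1(M)$ and
$\Eq(q)$. It is universal and functorial, and equals \eqref{rho} when
\eqref{cond} holds. We also find all other quotients with these edges
(Theorem \ref{universal}).
\item The functor $\hat\rho$ satisfies a van Kampen theorem which
allows disconnected homotopy fibres (Theorem \ref{vk}).
\item For each $n\geq2$ there is an $n$-cube for which no quotient of
the homotopy classes is an $(n+1)$-fold groupoid over the whole of
$\Eq(X)$ (Theorem \ref{nogo}). Thus (ii) is special to maps.
\end{enumerate}

The method of applying $\pi_1$ to the kernel pair of a fibration comes
from categorical Galois theory, as in \cite{BJ0,BJ}. For one map the
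obstruction follows from the Mayer--Vietoris sequence. For cubes the
main difficulty is to show that the conditions in one direction
survive composition in the other directions. This is done in
Section~3.

The closest earlier results are these. Kamps and Porter \cite{KP}
obtained a 2-groupoid from a fibration, and this corresponds to
taking for $V$ the diagonal of $\Eq(q)$. Loday's cat$^n$-group of a
pointed $n$-cube \cite{Lo}, see also \cite{BL,Gi}, corresponds to
taking for $V$ a single constant cell. Both choices are always
balanced, so these results are unaffected by the example above. For a
different construction, on a triad $(Y;A,A')$, Brown \cite{Br} proved
that one gets a double groupoid if $\pi_2A$ and $\pi_2A'$ have the
same image in $\pi_2Y$. Condition \eqref{cond} is of the same kind,
but we know of no earlier notice that \cite{BJ} requires it.

Strict multiple groupoids modelling a single space are constructed in
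\cite{CHR,BP}. In exact Mal'tsev categories, Duvieusart \cite{Du}
showed that every simplicial object has a universal groupoid quotient;
(ii) and (iv) say how far the analogous statement holds here. The
models for (iii) are the theorems of Brown and Higgins \cite{BH} and
of Brown and Loday \cite{BL}. We prove a van Kampen theorem only for
$n=1$.

\section{Galois groupoids of fibrations}

Fibrations of spaces are Serre fibrations, and $[k]=\{0,\dots,k\}$. We
write $\pi_1(Y,V)$ for the fundamental groupoid of $Y$ on a set $V$ of
base points, and $\pi_1Y$ when $V=Y$.

We use the following standard facts about a pullback $P=Y\times_ZY'$
in which $Y\to Z$ is a fibration. By homotopy lifting, the functor
$\pi_1P\to\pi_1Y\times_{\pi_1Z}\pi_1Y'$ is bijective on objects and
surjective on arrows. At each point of $P$ there is an exact
Mayer--Vietoris sequence
\begin{equation}\label{MV}
\pi_2P\to\pi_2Y\times\pi_2Y'\to\pi_2Z\xrightarrow{\ \partial\ }
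\pi_1P\to\pi_1Y\times\pi_1Y',
\end{equation}
whose second map is the difference. It is natural for maps of
pullbacks and for change of base point along paths in $P$.

Let $p:E\to B$ be a fibration. For a finite set $A$, let $E_A$ be the
$A$-fold fibre power of $E$ over $B$, and put $E_k=E_{[k]}$. The Segal
functor
\[\sigma_k:\pi_1E_k\to\pi_1E_1\times_{\pi_1E}\dots\times_{\pi_1E}\pi_1E_1\]
is bijective on objects and surjective on arrows. It is therefore an
isomorphism exactly when it is injective on vertex groups. When all
$\sigma_k$ are isomorphisms, $\pi_1(\Eq(p))$ is a groupoid internal to
groupoids, called the \emph{Galois groupoid} of $p$.

For $x\in E$ put
\[N(x)=p_*\pi_2(E,x)\subseteq\pi_2(B,px).\]
Call a point $(x_a)$ of $E_A$ \emph{even} if $N(x_a)$ is independent
of $a$. For an arrow $u$ of $\pi_1E_k$, let $u_{ab}$ be its image
under projection to the coordinates $a,b$.

\begin{prop}\label{basic}
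\begin{enumerate}[(a)]
\item A point of $E_1$ is even if and only if both projections to $E$
are surjective on $\pi_2$ at that point. If $x\in E_A$ is even and
$\emptyset\neq A'\subseteq A$, then $E_A\to E_{A'}$ is surjective on
$\pi_2$ at $x$.
\item If $x\in E_k$ is even, then $\sigma_k$ is injective on
$\pi_1(E_k,x)$.
\item The kernel of $\sigma_2$ at $(x,y,z)$ is isomorphic to
\begin{equation}\label{defect}
\frac{N(y)}{(N(x)\cap N(y))+(N(y)\cap N(z))}.
\end{equation}
\item If $px=py$ and $N(y)\not\subseteq N(x)$, there is
$u\in\pi_1(E_2,(x,y,x))$ with $u_{01}=1$, $u_{12}=1$ and
$u_{02}\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{MV} and induction, the image of $\pi_2(E_A,x)$ in $\pi_2B$
is $\bigcap_{a\in A}N(x_a)$. Now apply \eqref{MV} to
$E_A=E_{A'}\times_BE_{A\setminus A'}$. An element of $\pi_2E_{A'}$
lifts to $\pi_2E_A$ exactly when its image in $\pi_2B$ lies in this
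intersection. This gives (a).

Next apply \eqref{MV} to $E_k=E_{k-1}\times_EE_1$. At an even point
$\partial=0$ by (a), and (b) follows by induction. For $k=2$ and any
point, the kernel of $\sigma_2$ is
$\pi_2(E,y)/(p_*^{-1}N(x)+p_*^{-1}N(z))$. The map $p_*$ carries this
isomorphically onto \eqref{defect}, which proves (c).

In the situation of (d), part (c) gives $u\neq1$ with $u_{01}=1$ and
$u_{12}=1$. Interchange the coordinates $0$ and $1$. The group
\eqref{defect} vanishes at $(y,x,x)$, so $u_{01}=1$ and $u_{02}=1$
would force $u=1$.
\end{proof}

\begin{cor}\label{galois}
The Galois groupoid of $p$ exists if and only if $N(x)=N(y)$ whenever
$px=py$.\qed
\end{cor}

\section{From maps to cubes of spaces}

An \emph{$n$-cube of spaces} is a functor $S\mapsto X_S$ on the
subsets of $\{1,\dots,n\}$, with maps $X_S\to X_T$ for $S\subseteq T$.
We put $M=X_\emptyset$ and write $q_i:M\to X_{\{i\}}$. The cube is
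\emph{fibrant} if each map
\[X_S\to\lim_{T\supsetneq S}X_T\]
is a fibration. Every cube has a map $X\to\bar X$ to a fibrant cube
which is an injective homotopy equivalence at each $S$. To obtain it,
use descending induction on $S$, and factor
$X_S\to\lim_{T\supsetneq S}\bar X_T$ through its mapping path space.

For a list $\bA=(A_1,\dots,A_n)$ of finite sets, let $P^\bA$ be the
cube of discrete spaces $P^\bA_S=\prod_{j\notin S}A_j$, with the
projections as maps. Let
\[E_\bA=E_\bA(X)=\Map(P^\bA,X)\]
be the space of natural transformations. When all $A_j$ are nonempty,
its points are the \emph{arrays} $x:A_1\times\dots\times A_n\to M$
such that, for each $i$, the map $q_ix$ does not depend on the $i$th
coordinate. A \emph{reindexing} $\theta:\bA'\to\bA$ is a list of
arbitrary maps $\theta_j:A_j'\to A_j$, and it induces
$\theta^*:E_\bA\to E_{\bA'}$. We write $\bA[i:A]$ for the list with
$A_i$ replaced by $A$, and $*$ for a one-point set.

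\begin{lem}\label{fib}
If $X$ is fibrant, then $E_{\bA[i:*]}\to E_{\bA[i:\emptyset]}$ is a
fibration, and $E_{\bA[i:A]}$ is its $A$-fold fibre power. This holds
also when some of the $A_j$ are empty.
\end{lem}

\begin{proof}
The cube $P^{\bA[i:A]}$ consists of copies of $P^{\bA[i:*]}$, indexed
by $A$ and glued along $P^{\bA[i:\emptyset]}$. This gives the
statement on fibre powers. To lift a homotopy of a disc we must
choose, for each $S\not\ni i$ and each element of $P^{\bA[i:*]}_S$, a
homotopy in $X_S$ with given initial value, compatibly with the
homotopies for all $T\supsetneq S$. Fibrancy allows us to do so by
descending induction on $S$.
\end{proof}

Thus an array $x$ is a family of points of $E_{\bA[i:*]}$, indexed by
$A_i$ and lying in one fibre. We call these points the
\emph{$i$-slices} of $x$.

We abbreviate $([k_1],\dots,[k_n])$ to $\bk$, and $([1],\dots,[1])$ to
$\one$. In an array on $\bk$, two adjacent $i$-slices form an
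\emph{$i$-slab}. The sets $E_\bk$ are the nerve of an $n$-fold
groupoid $\Eq(X)$. Its \emph{cells} are the elements of $E_\one$,
with cells of lower dimension regarded as degenerate ones. In terms of
$i$-slices, its compositions are $(r,r')\circ_i(r',r'')=(r,r'')$.

A \emph{subgroupoid} of $\Eq(X)$ is a set $V$ of cells closed under
all $\circ_i$ and all reindexings $\one\to\one$. The latter give the
degenerate faces and the inverses. Let $V_\bk$ be the set of arrays
$x$ on $\bk$ with $\theta^*x\in V$ for every $\theta:\one\to\bk$. If
$k_i\geq1$, an array has this property exactly when all its $i$-slabs
do.

\section{Where is the Galois multiple groupoid defined?}

In this section $X$ is fibrant. An array is \emph{$i$-even} if it is
even for the fibration of Lemma \ref{fib}, that is, if the subgroup
$N(r)$ of $\pi_2E_{\bA[i:\emptyset]}$ is the same for all its
$i$-slices $r$. We shall use the following observation.
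\begin{quote}
$(*)$ Let $x\in E_\bA$ be $i$-even and let $\theta:\bA'\to\bA$. If
$\theta^*:E_{\bA[i:*]}\to E_{\bA'[i:*]}$ is surjective on $\pi_2$ at
every $i$-slice of $x$, then $\theta^*x$ is $i$-even.
\end{quote}
Indeed, the $i$-slices of $\theta^*x$ are among the $\theta^*r$, and
$N(\theta^*r)=\theta^*N(r)$.

A cell $x$ is \emph{balanced} if $\theta^*x$ is $i$-even for every $i$
and every $\theta:\one\to\one$. Let $\Bal(X)$ be the set of balanced
cells. It contains the constant cells and is closed under reindexing.
It is also a union of path components of $E_\one$, since a path of
arrays transports all the subgroups $N(r)$ by the same isomorphism.

We first show that repeating slices of a balanced cell does no harm.

\begin{lem}\label{repeat}
If $w$ is a balanced cell and $\theta:\bA\to\one$, with all $A_j$
nonempty, then $x=\theta^*w$ is $i$-even for every $i$.
\end{lem}

\begin{proof}
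We use induction on $\sum|A_j|$. Suppose all $|A_j|\leq2$. Choose a
list of surjections $s:\one\to\bA$ with a section $t$. Then $s^*x$ is
$i$-even by definition, and $x=t^*s^*x$. At each slice of $s^*x$ the
map $t^*$ is split surjective on $\pi_2$, so $(*)$ applies.

Otherwise some $A_j$ has at least three elements, and
$\theta_j(a)=\theta_j(a')$ for some $a\neq a'$. Put
$A'=A_j\setminus\{a'\}$ and $A''=\{a,a'\}$. If $j=i$, then $x$ has the
same $i$-slices as its restriction to $A'$, and we are done.

Let $j\neq i$. For $A\subseteq A_j$, write $Y_A\to Z_A$ for the
fibration of Lemma \ref{fib} in direction $i$, with $A_j$ replaced by
$A$. Take base points from an $i$-slice $r$ of $x$. The fibration
$Y_{A''}\to Y_{\{a\}}$ has the diagonal as a based section, and
$Y_{A_j}\to Y_{A'}$ is a pullback of it. If $F$ is their common fibre,
we get
\[\pi_2Y_{A_j}=\pi_2Y_{A'}\oplus\pi_2F,\qquad
\pi_2Y_{A''}=\pi_2Y_{\{a\}}\oplus\pi_2F.\]
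There are compatible decompositions for $Z$, with a fibre $F'$. These
do not depend on $r$, because all $i$-slices have the same image in
$Z_{A_j}$. Writing $L(r)$ for the image of $\pi_2F\to\pi_2F'$, we have
\[N(r)=N(r|_{A'})\oplus L(r),\qquad
N(r|_{A''})=N(r|_{\{a\}})\oplus L(r).\]
By induction $N(r|_{A'})$ and $N(r|_{A''})$ are independent of $r$.
Hence so are $L(r)$ and $N(r)$.
\end{proof}

A \emph{walk} is a map $\theta:[l]\to[k]$ with
$|\theta(a+1)-\theta(a)|\leq1$ for all $a$. An array $x$ on $\bk$ is
\emph{locally balanced} if $\theta^*x$ is balanced for every
$\theta:\one\to\bk$ whose components are walks. Reindexing by walks
preserves this property. The next result is the main step.

\begin{prop}\label{local}
A locally balanced array is $i$-even for every $i$. It remains locally
balanced under every reindexing $\bk'\to\bk$.
\end{prop}

\begin{proof}
Call a direction $j$ \emph{narrow} for an array if $k_j=0$, or if
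there are two adjacent $j$-slices such that every $j$-slice equals one
of them. Otherwise call it \emph{wide}. A narrow direction stays
narrow under reindexing in the other directions.

A \emph{unit box} in $\bk$ is a product of intervals each having one
or two elements. Call $x$ \emph{tight} if an element of
$\pi_1(E_\bk,x)$ is trivial whenever its restrictions to all unit
boxes are trivial. Consider the following statements about locally
balanced arrays $x$.
\begin{itemize}
\item[$(\mathrm{E}_d)$] If at most $d$ directions other than $i$ are
wide, then $x$ is $i$-even.
\item[$(\mathrm{T}_d)$] If at most $d$ directions are wide, then $x$
is tight.
\end{itemize}

\emph{$(\mathrm{E}_0)$ holds.} It is enough to show that each $i$-slab
is $i$-even. Such a slab has no wide direction, so it is a reindexing
of a balanced cell, and Lemma \ref{repeat} applies.

\emph{$(\mathrm{E}_d)$ implies $(\mathrm{T}_{d+1})$.} Use induction on
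$\sum k_j$. If all $k_j\leq1$ there is nothing to prove. Otherwise
choose $i$ with $k_i\geq2$, taking a wide direction if there is one.
Then $x$ is $i$-even by $(\mathrm{E}_d)$. By Proposition
\ref{basic}(b), a loop at $x$ is trivial if its restrictions to the
$i$-slabs are trivial. The slabs are tight by induction, so $x$ is
tight.

\emph{$(\mathrm{T}_d)$ implies $(\mathrm{E}_d)$.} Let $r,r'$ be
adjacent $i$-slices of $x$, in either order. The array with $i$-slices
$(r,r',r)$ is locally balanced, and direction $i$ is narrow for it. So
it is tight by $(\mathrm{T}_d)$. Each unit box lies in one of its two
$i$-slabs, and hence $\sigma_2$ is injective at $(r,r',r)$.
Proposition \ref{basic}(c) gives $N(r')\subseteq N(r)$. By symmetry
these groups are equal.

It follows that $(\mathrm{E}_d)$ holds for all $d$, which is the first
assertion.

For the second, we may reindex in one direction $j$ at a time. It
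then suffices to show that $\chi^*x$ is $i$-even for every $i$,
whenever $\chi:\one\to\bk$ has walks for all components except
possibly $\chi_j$. Replace $\chi_j$ by a walk $[l]\to[k_j]$ from
$\chi_j(0)$ to $\chi_j(1)$, with $l\geq1$. Reindexing $x$ in this way
gives a locally balanced array $z$, whose restriction to $\{0,l\}$ in
direction $j$ is $\chi^*x$. The array $z$ is $i$-even, and this
settles the case $i=j$. If $i\neq j$, each $i$-slice of $z$ is locally
balanced and so $j$-even. By Proposition \ref{basic}(a), restriction
to $\{0,l\}$ is surjective on $\pi_2$ at each such slice. Now $(*)$
applies.
\end{proof}

\begin{thm}\label{fibrant}
Let $X$ be a fibrant $n$-cube. Then $\Bal(X)$ is a subgroupoid of
$\Eq(X)$. For any subgroupoid $V$, put $G_\bk=\pi_1(E_\bk,V_\bk)$. The
following are equivalent.
\begin{enumerate}[(a)]
\item $V\subseteq\Bal(X)$.
\item $G$ is the nerve of an $n$-fold groupoid internal to groupoids.
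\item For each $i$, the functor $G_{\one[i:[2]]}\to G_\one$ induced by
$\circ_i$ factors through the Segal functor $\sigma_2$ in direction
$i$.
\end{enumerate}
\end{thm}

\begin{proof}
Two composable balanced cells form a locally balanced array, and
their composite is a reindexing of it. So $\Bal(X)$ is a subgroupoid,
by Proposition \ref{local}.

Membership of $V_\bk$ can be tested on slabs. Hence the Segal functors
of $G$, in every direction and multidegree, are bijective on objects
and surjective on arrows. If (a) holds, they are injective on vertex
groups by Propositions \ref{local} and \ref{basic}(b). So $G$ is the
nerve of an internal $n$-fold category. Transposing $[1]$ in direction
$i$ gives inverses for $\circ_i$, as one sees by reindexing along the
map $[2]\to[1]$ with values $0,1,0$. This proves (b), and (b) clearly
implies (c).

Suppose (c) holds, and let a cell of $V$ have $i$-slices $r,r'$. Both
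$(r,r',r)$ and $(r',r,r')$ are objects of $G_{\one[i:[2]]}$. So
$N(r)=N(r')$ by Proposition \ref{basic}(d). As $V$ is closed under
reindexing, (a) follows.
\end{proof}

\section{Geometric interpretation for an arbitrary cube}

Now let $X$ be any $n$-cube. Let $Q^\bk$ be the cube of inclusions
with
\[Q^\bk_S=\prod_{j\in S}[0,k_j]\times\prod_{j\notin S}[k_j],\]
and put $C_\bk=C_\bk(X)=\Map(Q^\bk,X)$. A point of $C_\bk$ assigns to
each face $F$ of the unit grid on $\prod_j[0,k_j]$ a map
$F\to X_{S(F)}$, where $S(F)$ is the set of directions in which $F$
extends. These maps must be compatible with restriction to smaller
faces. Collapsing the intervals gives a map $Q^\bk\to P^\bk$, and so
an inclusion $E_\bk(X)\subseteq C_\bk(X)$.

For a subgroupoid $V$ of $\Eq(X)$, let $R(X,V)$ be the set of paths in
$C_\one$ with both ends in $V$. We call these paths \emph{singular
cubes}. Concatenation of paths gives a composition $\circ_{n+1}$. For
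$i\leq n$ there is a composition $\circ_i$, obtained by placing two
singular cubes side by side in direction $i$ and rescaling. Faces,
degeneracies and reversals are defined in the usual way. The homotopy
classes rel ends form the set of arrows of
\[\rho(X,V)=\pi_1(C_\one,V).\]
When $X$ is a map $q$ and $V=\Eq(q)$, singular cubes are the triples
$(f,\alpha,g)$, and this set is $\rho_2(q)$.

A composable $k_1\times\dots\times k_n$ family of singular cubes is a
path in $C_\bk$ with ends in $V_\bk$. Taking the class of each member
defines
\[\Xi_\bk:\pi_1(C_\bk,V_\bk)\longrightarrow
\{\text{composable $k_1\times\dots\times k_n$ families in }\rho(X,V)\},\]
for $k_j\geq1$. On the right, adjacent classes are required to have
the same face class. For $n=1$ and $k_1=2$ this is the map $\Xi$ of
\cite{BJ}, with all vertices fixed during homotopies.

Call a cell $x$ of $\Eq(X)$ \emph{balanced} if the $2n$ face maps
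\begin{equation}\label{faces}
\partial_i^\pm:C_\one\to C_{\one[i:[0]]}
\end{equation}
are surjective on $\pi_2$ at $\theta^*x$, for every
$\theta:\one\to\one$. Write $\Bal(X)$ for the set of these cells. For
fibrant $X$ this agrees with Section~3, by Proposition \ref{basic}(a)
and the next lemma.

\begin{lem}\label{compare}
The maps $C_\bk(X)\to C_\bk(\bar X)\leftarrow E_\bk(\bar X)$ are weak
equivalences, and they agree on $E_\bk(X)$. They are natural for all
lists of continuous maps of pairs $([0,l_j],[l_j])\to([0,k_j],[k_j])$.
\end{lem}

\begin{proof}
Only the claim about weak equivalences needs proof. We use the fact
that pullbacks along fibrations are invariant under weak equivalence.

The space $C_\bk(X)$ is built one face $F$ at a time, in order of
increasing dimension, by pulling back the fibrations
$\Map(F,X_{S(F)})\to\Map(\partial F,X_{S(F)})$. So the first map is a
weak equivalence.

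For $Q=Q^\bk$ or $Q=P^\bk$, the space $\Map(Q,\bar X)$ is built one
$S$ at a time, in descending order, by pulling back the fibrations
\[\Map(Q_S,\bar X_S)\to\Map\bigl(Q_S,\lim_{T\supsetneq S}\bar X_T\bigr).\]
Each $Q^\bk_S\to P^\bk_S$ is a homotopy equivalence, so the second map
is a weak equivalence too.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $X$ be any $n$-cube of spaces, $n\geq1$. Then $\Bal(X)$ is a
subgroupoid of $\Eq(X)$ containing all constant cells. For a
subgroupoid $V$ of $\Eq(X)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $V\subseteq\Bal(X)$.
\item Every $\Xi_\bk$ is a bijection.
\item For each $i$, the homotopy class of a composite $u\circ_iv$ in
$R(X,V)$ depends only on the classes of $u$ and $v$.
\item The operations of $R(X,V)$ make $\rho(X,V)$ a strict
$(n+1)$-fold groupoid.
\end{enumerate}
Thus $\rho(X,\Bal(X))$ is the largest homotopy $(n+1)$-fold groupoid
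of this form. Its edge groupoid in direction $n+1$ is $\pi_1M$.
\end{thm}

\begin{proof}
Since $M\to\bar X_\emptyset$ is injective, $V$ is also a subgroupoid
of $\Eq(\bar X)$. Lemma \ref{compare} and Proposition \ref{basic}(a)
give $\Bal(X)=\Eq(X)\cap\Bal(\bar X)$, which proves the first
assertion. The lemma also gives isomorphisms
\[\pi_1(C_\bk(X),V_\bk)\cong\pi_1(E_\bk(\bar X),V_\bk)=G_\bk\]
which respect faces, degeneracies and reversals. They respect
compositions as well. Indeed, the geometric $\circ_i$ is induced by
the map of pairs $t\mapsto2t$ from $([0,1],[1])$ to $([0,2],[2])$,
whose restriction $[1]\to[2]$ induces the composition of
$\Eq(\bar X)$.

By Theorem \ref{fibrant}, (a) therefore implies (d). It also implies
(b), since $\Xi_\bk$ is obtained by applying the Segal isomorphisms in
each direction in turn. Each of (b) and (d) implies (c). Finally, (c)
gives condition (c) of Theorem \ref{fibrant}, and hence (a).
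\end{proof}

We call $X$ \emph{balanced} if $\Bal(X)=\Eq(X)$.

\begin{cor}\label{whole}
The classes $\rho(X,\Eq(X))$ inherit the structure of an $(n+1)$-fold
groupoid if and only if the face maps \eqref{faces} are surjective on
$\pi_2$ at every cell of $\Eq(X)$.

For a map $q$, put $N(x)=q_*\pi_2(M,x)$. Then
$\Bal(q)=\{(x,y)\in\Eq(q):N(x)=N(y)\}$. The map $\Xi$ is always
surjective, and its fibre over a pair starting at $(x,y,z)$ is a
torsor under the group \eqref{defect}. Each of Theorem 5.1 and
Corollary 5.2 of \cite{BJ} holds for $q$ if and only if \eqref{cond}
does.\qed
\end{cor}

The obstruction can be located in the proof given in \cite{BJ}. There
a cube $\zeta$ in $M$ is filled, and its free face
$\partial_2^+\zeta$ is a 2-sphere based at the end point of the middle
path. This face is then composed with a homotopy of the bottom path.
That composite is defined only if the two paths have the same end
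point, as they do in the setting of \cite{KP}.

\section{The universal homotopy double groupoid of a map}

Theorem \ref{main} keeps the homotopy classes and restricts $\Eq(X)$.
We now ask whether one can keep all of $\Eq(X)$ and identify some
classes instead.

A \emph{representation} of $X$ in an $(n+1)$-fold groupoid $D$ is a
map from $R(X,\Eq(X))$ and its faces to $D$ which is constant on
homotopy classes and preserves faces, degeneracies and compositions.

Let $q:M\to B$ be a map, and let $p:E\to B$ be its mapping path
fibration. Let $O_A\subseteq E_A$ be the $A$-fold fibre power of $q$,
and put $G_A=\pi_1(E_A,O_A)$, so that $G_0=\pi_1M$. For a double
groupoid $D$, let $D_k$ be the groupoid, under $\circ_2$, of columns
of $k$ squares; $D_0$ is the horizontal edge groupoid. By Lemma
\ref{compare}, a representation of $q$ in $D$ is the same as a
morphism of simplicial groupoids $G_\bullet\to D_\bullet$.

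A family of subgroups $H_b\subseteq\pi_2(B,b)$, for $b\in q(M)$, is
\emph{admissible} if
\begin{itemize}
\item $N(x)\subseteq H_{q(x)}$ for every $x\in M$, and
\item for every path $f$ in $M$, transport along $qf$ carries
$H_{qf(0)}$ onto $H_{qf(1)}$.
\end{itemize}
Let $\hat N$ be the intersection of all admissible families. It is
admissible.

\begin{thm}\label{universal}
Let $q$ be any map of spaces.
\begin{enumerate}[(a)]
\item Each admissible $H$ determines a quotient $\rho^H(q)$ of
\eqref{rho} which is a double groupoid, with edge groupoids $\pi_1M$
and $\Eq(q)$. Two horizontal edges are the top and bottom of a square
exactly when they have the same image in $\pi_1B$. The squares between
them then form a torsor under $\pi_2(B,b)/H_b$, where $b$ is the
source of that image.
\item Every representation of $q$ factors uniquely through
$\hat\rho(q)=\rho^{\hat N}(q)$. In particular $\hat\rho$ is a functor
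from maps of spaces to double groupoids.
\item Every representation which is bijective on the two edge
groupoids and surjective on squares is isomorphic to exactly one
$\rho^H(q)$.
\item The quotient map $\rho_2(q)\to\hat\rho(q)$ is injective if and
only if $q$ is balanced.
\end{enumerate}
\end{thm}

\begin{proof}
The space $E_A$ is the pullback of the map of cartesian powers
$E^A\to B^A$ along the diagonal. Let $x\in O_A$ lie over $b$, and put
$\Pi=\pi_2(B,b)$. Then \eqref{MV} gives a homomorphism to the vertex
group,
\[\partial:\Pi^A\to G_A(x),\]
which is natural in $A$. Its kernel is $\prod_aN(x_a)+\Delta\Pi$,
where $\Delta$ is the diagonal. Its image is the kernel of
$G_A(x)\to\prod_a\pi_1(M,x_a)$.

(a) Put $K_A(x)=\partial(H_b^A)$. Every arrow of $G_A$ projects to a
class $[qf]$ in $\pi_1B$, with $f$ a path in $M$. So the groups
$K_A(x)$ are preserved by conjugation. The quotient groupoids
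$G_A/K_A$ are functorial in the nonempty finite set $A$, and $K_A$ is
trivial when $A$ has one element. Hence their Segal functors are
bijective on objects and surjective on arrows.

To prove injectivity, let $u\in G_k(x)$ have every $u_{a,a+1}$ in
$K_1$. Its images in the groups $\pi_1(M,x_a)$ are trivial, so
$u=\partial(c_0,\dots,c_k)$. Since $N(x_a)\subseteq H_b$, the
hypothesis gives $c_{a+1}-c_a\in H_b$ for all $a$. Thus
$(c_0,\dots,c_k)\in\Delta\Pi+H_b^{k+1}$, and $u\in K_k(x)$.

So $G/K$ is the nerve of a double groupoid $\rho^H(q)$, with inverses
obtained as in Theorem \ref{fibrant}. The criterion for a square to
exist is immediate from the description by triples. The torsor
statement follows from $\partial(\Pi^2)/\partial(H_b^2)\cong\Pi/H_b$.

(b) Let $\phi$ be a representation. For $x,y$ over $b$, define
\[\delta_{xy}:\Pi\to G_1(x,y),\qquad\delta_{xy}(c)=\partial(0,c),\]
where $G_1(x,y)$ is the vertex group at the pair $(x,y)$. Put
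$H_{xy}=\ker(\phi\,\delta_{xy})$.

For a loop $u$ in $G_2$ we have
$\phi u_{02}=\phi u_{01}\circ_1\phi u_{12}$. If two of these three
squares are identities for $\circ_2$, then so is the third. Apply this
at $(x,y,z)$ to $u=\partial(0,c,c)$ and to $u=\partial(0,0,c)$. We get
$H_{xy}=H_{xz}=H_{yz}$, so $H_{xy}$ is a subgroup $H_b$ depending only
on $b$. It contains $\ker\delta_{xx}=N(x)$ for each $x$ over $b$.
Conjugation by the diagonal arrows $(f,f)$ shows that $H$ is preserved
by transport.

Thus $H$ is admissible, and $\phi$ factors through $\rho^H(q)$. As
$\hat N\subseteq H$, it factors through $\hat\rho(q)$. The
factorisation is unique because the quotient map is surjective.

(c) If $\phi$ is injective on edges, its kernel on $G_1(x,y)$ lies in
the image of $\delta_{xy}$, and so equals $\delta_{xy}(H_b)$. Hence
$\rho^H(q)\to D$ is injective, and it is surjective by hypothesis. The
family $H$ is recovered from $\rho^H(q)$ as in (b).

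(d) If $q$ is balanced, then $\hat N_{q(x)}=N(x)$ and $K$ is trivial.
In general $K_1(x,x)\cong\hat N_{q(x)}/N(x)$, which gives the
converse.
\end{proof}

The squares in $K_1(x,x)$ have degenerate sides, so they belong to the
2-groupoid of Kamps and Porter. If $q$ is not balanced, that
2-groupoid therefore embeds in $\rho(q,\Bal(q))$, but no
representation over the whole of $\Eq(q)$ is injective on it.

We turn to the local-to-global property of $\hat\rho$. Call $q$
\emph{connected} if
\begin{itemize}
\item $q(M)$ meets every path component of $B$, and
\item for $x\in M$, every path in $B$ from $q(x)$ to a point of $q(M)$
is homotopic rel end points to $qf$, for some path $f$ starting at
$x$.
\end{itemize}
All surjective fibrations are connected in this sense, and so are all
maps with nonempty path connected homotopy fibres.

\begin{thm}\label{vk}
Let $\{U_\lambda\}$ be an open cover of $B$. For a nonempty finite set
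$\nu$ of indices, let $q_\nu$ be the restriction of $q$ over
$U_\nu=\bigcap_{\lambda\in\nu}U_\lambda$. If every $q_\nu$ is
connected, then $q$ is connected, and
\[\coprod_{\lambda,\mu}\hat\rho(q_{\{\lambda,\mu\}})\rightrightarrows
\coprod_\lambda\hat\rho(q_\lambda)\to\hat\rho(q)\]
is a coequaliser of double groupoids.
\end{thm}

For an inclusion $q$ this is the 2-dimensional theorem of \cite{BH},
with all points of $M$ as base points. The proof uses two standard
results about the $\infty$-category of spaces.
\begin{enumerate}[(F1)]
\item A space with an open cover is the homotopy colimit of the finite
intersections $U_\nu$ \cite[Theorem A.3.1]{HA}.
\item The homotopy \v{C}ech nerve is an equivalence from the full
subcategory of arrows which are surjective on $\pi_0$ to the
$\infty$-category of groupoid objects in spaces
\cite[\S\S6.1.2, 6.1.3, 6.2.3, 7.2.1]{HTT}.
\end{enumerate}

\begin{proof}
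Clearly $q(M)$ meets every path component of $B$. Subdivide a path
between points of $q(M)$ into pieces each lying in one $U_\lambda$.
Join each division point to $q(M)$ inside the corresponding double
intersection. The modified pieces can be lifted up to homotopy one
after another. So $q$ is connected.

For any connected map, each path component of a fibre of $p$ over
$q(M)$ meets $M$. Also every point of $E_k$ can be joined to a point
over $q(M)$. Hence $O_k$ meets every path component of $E_k$, and
$G_k\to\pi_1E_k$ is an equivalence of groupoids.

A double groupoid $D$ satisfies the \emph{filling condition}
\cite{CHR} if any horizontal and vertical edges with a common source
are sides of a square. Equivalently, the two maps $D_1\to D_0$ are
fibrations of groupoids. By connectedness, $\hat\rho(q)$ and all
$\hat\rho(q_\nu)$ satisfy this condition.

The coequaliser satisfies it too. To see this, note that the two edge
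groupoid functors preserve colimits, since they have codiscrete right
adjoints. So the coequaliser has edge groupoids $\pi_1M$ and $\Eq(q)$,
by the van Kampen theorem for groupoids. Each horizontal edge is a
composite of edges coming from the $\hat\rho(q_\lambda)$. Each
vertical edge with a vertex over $U_\lambda$ lies in
$\Eq(q_\lambda)$. We can therefore fill one piece at a time.

It is now enough to show, for each $D$ with the filling condition,
that
\begin{equation}\label{homs}
\Hom(G(q),D)\to\lim_\nu\Hom(G(q_\nu),D)
\end{equation}
is a bijection. Here $\Hom$ means morphisms of simplicial groupoids,
and we have used Theorem \ref{universal}(b).

Let $\Ps(G,D)$ be the groupoid of pseudonatural transformations and
modifications between simplicial groupoids. It models the derived
mapping space between their levelwise classifying spaces. By the
filling condition, the pullbacks defining the $D_k$ are homotopy
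pullbacks. So the classifying spaces of the $D_k$ form a groupoid
object $Z$ in spaces. Each $Z_k$ is a 1-type, and $G_k(q)$ models the
1-type of $E_k$. Hence $\Ps(G(q),D)$ is the mapping space from the
homotopy \v{C}ech nerve of $q$ to $Z$, and likewise for each $q_\nu$.
By (F1), the arrow $q$ is the homotopy colimit of the $q_\nu$. So (F2)
gives
\begin{equation}\label{psG}
\Ps(G(q),D)\simeq\holim_\nu\Ps(G(q_\nu),D).
\end{equation}
Regard $O_\bullet$ as a discrete simplicial groupoid. The set $O_k(q)$
is covered by the sets $O_k(q_\lambda)$, with intersections
$O_k(q_\nu)$. So (F1) also gives
\begin{equation}\label{psO}
\Ps(O(q),D)\simeq\holim_\nu\Ps(O(q_\nu),D).
\end{equation}

The restriction $\Ps(G,D)\to\Ps(O,D)$ is a covering morphism of
groupoids. Indeed, a modification is a family of arrows indexed by
objects, and it lifts uniquely by conjugation. The coherence
isomorphisms of a pseudonatural transformation are also indexed by
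objects. So the fibre over a strict morphism $\psi:O\to D$ is the set
of strict morphisms $G\to D$ extending $\psi$.

An element of the right side of \eqref{homs} determines a unique
strict morphism $\psi:O(q)\to D$. Take homotopy fibres over $\psi$ of
the restriction from \eqref{psG} to \eqref{psO}. Homotopy fibres
commute with homotopy limits, and a homotopy limit of sets is their
limit. So the extensions of $\psi$ to $G(q)$ correspond bijectively to
compatible families of extensions to the $G(q_\nu)$. This proves that
\eqref{homs} is a bijection.
\end{proof}

Finally we show that the quotient construction cannot be extended to
cubes of higher dimension, even if identifications in $\pi_1M$ are
allowed.

\begin{thm}\label{nogo}
For every $n\geq2$ there is a fibrant $n$-cube $X$ such that no
representation of $X$ in an $(n+1)$-fold groupoid is both injective on
$\Eq(X)$ and surjective on $(n+1)$-dimensional cells.
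\end{thm}

\begin{proof}
It suffices to treat $n=2$, since we can extend a square by identity
maps in the other directions. Consider the square
\[\xymatrix{
\{m,m'\}\sqcup S^2\ar[r]^-{q_2}\ar[d]_{q_1}&\{*\}\sqcup S^2\ar[d]\\
\{*\}\sqcup S^2\ar[r]&S^2.}\]
All maps are the identity on the spheres, both points $*$ go to the
base point $b$, and
\[q_1m=*,\qquad q_1m'=b,\qquad q_2m=q_2m'=*.\]
Let $X$ be its fibrant replacement. By Lemma \ref{fib}, the spaces
$E_{(1,k)}$ are the fibre powers of the fibration
\[p:Y=X_\emptyset\times_{X_{\{1\}}}X_\emptyset\longrightarrow
Z=X_{\{2\}}\times_{X_{\{1,2\}}}X_{\{2\}}.\]
The points $r=(m,m)$ and $r'=(m',m')$ lie over $z=(*,*)$. By
\eqref{MV}, the group $\pi_1(Y,r)$ is trivial, and
$p_*:\pi_1(Y,r')\to\pi_1(Z,z)$ is an isomorphism between copies of
$\pi_2S^2=\Z$. Let $\gamma$ be a generating loop at $r'$.

Let $\phi$ be a representation of $X$. It restricts to a
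representation of the map $X_\emptyset\to X_{\{1\}}$. For this map
$\hat N_b$ is the whole of $\pi_2(X_{\{1\}},b)$, because of the sphere
in $X_\emptyset$. Since $[\gamma]$ lies in the image of
$\delta_{m'm'}$, Theorem \ref{universal}(b) gives $\phi(\gamma)=1$.

Lift $p\gamma$ to a path $\mu$ in $Y$ from $r$ to some point $r''$.
Then $u=(\mu,\gamma)$ is a path in $E_{(1,1)}$ from $(r,r')$ to
$(r'',r')$. Let $v$ be the constant path at $(r',r)$. As
$\phi(\gamma)=1$, the composite $\phi(u)\circ_2\phi(v)$ is defined. Its
ends are the images of $(r,r)$ and $(r'',r)$.

If $\phi$ had both the stated properties, this composite would be the
image of a path $(\mu',\gamma')$ in $E_{(1,1)}$ from $(r,r)$ to
$(r'',r)$. The path component of $r$ is simply connected, so
$\mu'\simeq\mu$ and $\gamma'$ is null-homotopic. Then
$p\gamma=p\mu\simeq p\mu'=p\gamma'$ is null-homotopic, a
contradiction.
\end{proof}

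\section{Examples}

\begin{example}[Balanced maps]
Condition \eqref{cond} holds if $q$ is injective, if $q_*$ is zero on
$\pi_2$ at every point, or if $q_*$ is surjective on $\pi_2$ at every
point. It also holds if the homotopy fibres are path connected. So the
conclusions of \cite{BJ} are valid for inclusions, product
projections, covering maps, maps with contractible domain, and the
foliated M\"obius band over $S^1$.
\end{example}

\begin{example}[A smooth bundle]
The map $\tau(u,v)=(v,-u)$ generates a free action of $\Z/4$ on
$S^2\times S^2$. Let $B$ be the quotient, and let
\[p:S^3\times S^2\to S^2\times S^2\to B\]
be given by the Hopf map on the first factor. This is a smooth bundle
of closed connected manifolds, with simply connected total space.

Take $x$ and $y$ over points $w$ and $\tau w$ of $S^2\times S^2$, and
use $w$ to identify $\pi_2B$ with $\Z\oplus\Z$. Then $N(x)=0\oplus\Z$
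and $N(y)=\Z\oplus0$. By Corollary \ref{galois}, $p$ has no Galois
groupoid. Passing to singular complexes, we see that Proposition 1.3
of \cite{BJ}, on surjective fibrations of Kan complexes, also needs
the hypothesis \eqref{cond}. Here $\hat N=\pi_2B$, so each square of
$\hat\rho(p)$ is determined by its boundary.
\end{example}

\begin{example}[An obstruction in $\pi_{n+1}$]
Let $n\geq2$. Let $Y$ be the $(n-1)$-cube with $S^{n+1}$ at its final
vertex and a point at every other vertex. Form $Y_+$ by adding an
isolated point at each vertex, and let $X$ be the $n$-cube $Y_+\to Y$
which sends the new points to the base points.

Consider the cell whose two $n$-slices are constant, one at the new
point and one at the old point. Its component in $C_\one$ is the based
path space of $\Omega^{n-1}S^{n+1}$, and one of its face maps is
evaluation at the free end. This is not surjective on
$\pi_2\Omega^{n-1}S^{n+1}=\Z$. So $X$ is not balanced.

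Every proper face of $X$ is balanced, however. For such a face, the
targets of \eqref{faces} are built from spaces $\Omega^jX_S$ with
$j\leq n-2$. All components of the $X_S$ are $n$-connected, so these
targets have $\pi_2=0$. Thus each dimension brings a new obstruction.
\end{example}

\begin{example}[A square with balanced edges]
Take $n=2$, with $M=S^2\times[1]\times[1]$,
$X_{\{1\}}=X_{\{2\}}=S^2\times[1]$, and $X_{\{1,2\}}$ a point. Put
$q_1(s,a,c)=(s,c)$ and $q_2(s,a,c)=(s,a)$, except that
$q_2(s,1,1)=(\bar s,1)$. Here $s\mapsto\bar s$ is a reflection fixing
a point $s_0$.

The cell $x(a,c)=(s_0,a,c)$ lies in a part of $C_\one$ which is the
space of sections of an $S^2$-bundle over $\partial I^2$, with the
reflection as monodromy. Restriction to an edge sends $\pi_2$ into the
classes fixed by the reflection, and so is zero. For each degenerate
face of $x$ the monodromy is trivial, and these restrictions are split
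surjective on $\pi_2$. So $x$ is not balanced although its four edges
are. For $n\geq2$, membership of $\Bal(X)$ therefore cannot be tested
on edges.
\end{example}

\begin{thebibliography}{99}

\bibitem{BP} D. Blanc and S. Paoli, Segal-type algebraic models of
$n$-types, \emph{Algebr. Geom. Topol.} 14 (2014), 3419--3491.

\bibitem{Br} R. Brown, `Double modules', double categories and
groupoids, and a new homotopical double groupoid, arXiv:0903.2627.

\bibitem{BH} R. Brown and P.J. Higgins, On the connection between the
second relative homotopy groups of some related spaces, \emph{Proc.
London Math. Soc.} (3) 36 (1978), 193--212.

\bibitem{BJ0} R. Brown and G. Janelidze, Galois theory of second order
covering maps of simplicial sets, \emph{J. Pure Appl. Algebra} 135
(1999), 23--31.

\bibitem{BJ} R. Brown and G. Janelidze, Galois theory and a new
homotopy double groupoid of a map of spaces, \emph{Appl. Categ.
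Structures} 12 (2004), 63--80; arXiv:math/0208211.

\bibitem{BL} R. Brown and J.-L. Loday, Van Kampen theorems for
diagrams of spaces, \emph{Topology} 26 (1987), 311--335.

\bibitem{CHR} A.M. Cegarra, B.A. Heredia and J. Remedios, Double
groupoids and homotopy 2-types, \emph{Appl. Categ. Structures} 20
(2012), 323--378.

\bibitem{Du} A. Duvieusart, Fundamental groupoids for simplicial
objects in Mal'tsev categories, arXiv:1911.08986.

\bibitem{Gi} N.D. Gilbert, On the fundamental cat$^n$-group of an
$n$-cube of spaces, in \emph{Algebraic Topology, Barcelona 1986},
Lecture Notes in Math. 1298, Springer, 1987, 124--139.

\bibitem{KP} K.H. Kamps and T. Porter, A homotopy 2-groupoid from a
fibration, \emph{Homology Homotopy Appl.} 1 (1999), 79--93.

\bibitem{Lo} J.-L. Loday, Spaces with finitely many non-trivial
homotopy groups, \emph{J. Pure Appl. Algebra} 24 (1982), 179--202.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math.
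Studies 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\end{thebibliography}
\end{document}
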